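\documentclass[11pt]{amsart}

\usepackage{amsfonts, amstext, amsmath}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Tw}{\operatorname{tw}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mirrors and multiply twisted knots]{Mirrors and the geometry \\ of multiply twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Purcell's theorems on the hyperbolicity,
volume and geodesics of links in which several strands twist together
many times. The proof leaves the twists in place and reflects in the
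ribbons that carry them. It also raises the constant in the volume
bound from $0.64756$ to $0.70735$.
\end{abstract}

\maketitle

\section{Introduction}

A link complement carries at most one complete hyperbolic metric of
finite volume, by Mostow--Prasad rigidity. Its volume and its closed
geodesics are therefore determined by any diagram of the link, although
they are hard to read off. Lackenby estimated the volume from an
alternating diagram \cite{lackenby:volume}, and Futer, Kalfagianni and
Purcell did so for diagrams with many crossings in each twist region
\cite{fkp}.

Purcell \cite{purcell} allowed any number of strands to twist together.
Suppose a diagram of $K$ is divided into $t$ such generalized twist
regions, containing $c_1,\dots,c_t$ half--twists. Suppose also that
adding a crossing circle around each region produces a hyperbolic link.
Theorems 3.7, 4.2 and 5.5 of \cite{purcell} state the following.
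\begin{enumerate}
\item[(A)] If every $c_j\geq 6$, then $S^3-K$ is hyperbolic.
\item[(B)] If every $c_j\geq 7$, then $\vol(S^3-K)\geq 0.64756\,(t-1)$.
\item[(C)] If $\sum 1/c_j<1/(7.5832)^2$, then the crossing circles are
isotopic to geodesics in $S^3-K$.
\end{enumerate}

Here we give a simpler proof of all three statements. It yields (B)
with the larger constant $0.70735$, which \cite{fkp} obtained for twist
regions of two strands.

The argument of \cite{purcell} first removes all full twists, and must
then distinguish the regions in which a half--twist remains. It tiles
the cusps by rectangles to locate the filling slopes, expands horoballs
until they collide to bound the lengths of those slopes, and finds an
Euler characteristic from a decomposition into ideal polyhedra. We need
none of these steps. Instead, we reflect in the twisted ribbons
themselves. One formula for this reflection gives both the Euler
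characteristic and the position of the filling slopes, regardless of
parity. The sizes of the cusps are then prescribed by an equation, and
their disjointness is checked by measuring one hemisphere.

No result of \cite{purcell} is used. We do quote the same general
theorems as that paper: Mostow--Prasad rigidity, Miyamoto's volume
bound, and one Dehn filling theorem for each of (A), (B) and (C). Each
is stated where it is needed.

\subsection{Attribution}

The plan of augmenting, reflecting and filling is Purcell's
\cite{purcell:slopes, purcell}, and builds on work of Adams
\cite{adams:aug} and of Agol and Thurston
\cite[Appendix]{lackenby:volume}. Miyamoto's theorem was applied to the
reflection surface in \cite[Proposition 3.1]{fkp}. The idea of trapping
a hemisphere between two vertical planes appears in Adams \emph{et al.}
\cite[Theorem 4.2]{adams:II} and in \cite[Theorem 3.4]{purcell}. For two
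strands, our slope bound $\sqrt{c_j^2+1}$ is due to Futer and Purcell
\cite{futer-purcell}, who used right angled polyhedra. What we add is
the description of the reflection in Proposition \ref{prop:reflect},
and the comparison of the trapped hemisphere with its own translate in
Theorem \ref{thm:cusps}.

\section{Generalized augmented links}

We begin with the terminology of \cite{purcell}, which we then put into
coordinates.

\begin{define}
Let $D$ be a diagram of a link $K\subset S^3$. A \emph{generalized
twist region} with $c$ \emph{half--twists} is a part of $D$ in which two
or more parallel strands run along a ribbon that turns over $c$ times,
always in the same sense. A \emph{twist region selection} divides the
crossings of $D$ into such regions. We write $t=\Tw(D)$ for the number
of regions, and $c_1,\dots,c_t\geq 1$ for their numbers of half--twists.
\end{define}

In \cite{purcell} the regions are also required to be maximal. We will
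not need this.

Let $S$ be the projection sphere and $\rho$ the reflection of $S^3$ in
$S$. Enclose the regions in disjoint solid cylinders
\[ B_j=\{(z,u)\in\CC\times[0,1] : |z|\leq 2\}, \]
with coordinates in which $\rho(z,u)=(\bar z,u)$. After an isotopy, $K$
lies on $S$ outside the cylinders, and meets $B_j$ in finitely many arcs
\[ u\mapsto (x\,e^{i\theta_j(u)},u), \qquad -1<x<1. \]
Here $\theta_j$ is a smooth monotone function, equal to $0$ near $u=0$
and to $\pm\pi c_j$ near $u=1$. The solid torus
$V_j=\{1\leq|z|\leq 2\}\subset B_j$ misses $K$.

\begin{define}
The core $C_j$ of $V_j$ is a \emph{crossing circle}, and the link
$L=K\cup C_1\cup\dots\cup C_t$ is the \emph{augmentation} of $D$.
\end{define}

Purcell goes on to delete the full twists from $L$, which does not
change its complement. We keep them. Thus $S^3-K$ is recovered from
$S^3-L$ by Dehn filling along the meridians $\mu_j$ of the tori
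$T_j=\partial V_j$.

\subsection{The reflection}

Let $M$ be the exterior of $L$, obtained from $S^3$ by removing the
interiors of the $V_j$ and a thin open tube about $K$. Let $\lambda_j$
be the longitude $\{|z|=2,\ u=0\}$ of $T_j$.

\begin{prop}\label{prop:reflect}
There is an orientation reversing involution $\sigma$ of $M$ whose fixed
set is a surface $P$ with $\chi(P)=2-2t$. This surface meets every
$T_j$, and for a suitable orientation of $\lambda_j$,
\begin{equation}\label{eq:action}
\sigma(\lambda_j)=-\lambda_j, \qquad \sigma(\mu_j)=\mu_j+c_j\lambda_j
\qquad\text{in } H_1(T_j;\ZZ).
\end{equation}
\end{prop}

\begin{proof}
Outside the cylinders $B_j$, put $\sigma=\rho$. On the inner cylinder
$\{|z|\leq 1\}$ of $B_j$, put
\[ \sigma(z,u)=(e^{2i\theta_j(u)}\,\bar z,\;u). \]
Since $V_j$ has been removed, the two domains meet only in the end disks
of the inner cylinder, and near these the formulas agree. The resulting
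involution reverses orientation and fixes $K$ pointwise. We take the
tube about $K$ to be invariant.

To form the fixed surface, remove the $t$ disks $S\cap B_j$ from the
sphere $S$, and attach the $t$ bands
$\{(x\,e^{i\theta_j(u)},u): -1\leq x\leq 1\}$. This gives Euler
characteristic $2-2t$. Deleting a neighborhood of the circles $K$ does
not change that number.

Clearly $\sigma$ reverses $\lambda_j$. Represent $\mu_j$ by the boundary
of the rectangle $[1,2]\times[0,1]\subset V_j$. Three of its sides are
fixed. The fourth, $z=1$, is sent to the spiral
$u\mapsto(e^{2i\theta_j(u)},u)$, which winds $c_j$ times in the direction
of $\pm\lambda_j$. This gives \eqref{eq:action}.
\end{proof}

\section{Slope lengths and hyperbolicity}

The length estimate does not depend on being in $S^3$. So let $M$ be any
compact orientable $3$--manifold whose interior is a finite volume
hyperbolic manifold $\HH^3/\Gamma$, and let $\sigma$ be an orientation
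reversing involution of $M$. Let $T_1,\dots,T_t$ be boundary tori, each
containing a fixed point of $\sigma$, and each with a homology basis
$\mu_j,\lambda_j$ satisfying \eqref{eq:action} for some integer
$c_j\geq 0$. We use the upper half space model of $\HH^3$.

Mostow--Prasad rigidity says that every automorphism of $\Gamma$ is
conjugation by a unique isometry of $\HH^3$. The isometries that arise
in this way from $\sigma$ are the lifts of one isometry $\tau$ of
$\HH^3/\Gamma$, which is homotopic to $\sigma$. Call a plane in $\HH^3$
a \emph{mirror} if the reflection in it is a lift of $\tau$. The set of
mirrors is preserved by $\Gamma$, and by reflection in any mirror.

\begin{lemma}\label{lemma:mirrors}
Distinct mirrors are disjoint. If the cusp of $T_j$ is placed at
infinity, there is a bi-infinite family of vertical mirrors perpendicular
to the translation $\lambda_j$, spaced half its length apart. Reflection
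in any of them acts on the translations $H_1(T_j;\ZZ)$ as $\sigma$ does.
\end{lemma}

\begin{proof}
If the mirrors of reflections $r$ and $r'$ meet, then $r^{-1}r'$ is an
element of $\Gamma$ with a fixed point. Hence $r=r'$.

Base $\Gamma=\pi_1(M)$ at a point of $T_j$ fixed by $\sigma$. Then
$\sigma$ induces an automorphism of order two, which is conjugation by a
lift $r$ of $\tau$. By uniqueness, $r^2=1$. Since $r$ normalizes
$\pi_1(T_j)$, it fixes infinity. So it is a Euclidean similarity of order
two, and hence a Euclidean isometry with a fixed point. Its linear part
acts on translations by \eqref{eq:action}, so it has determinant $-1$
and negates $\lambda_j$. Thus $r$ is the reflection in a vertical plane
perpendicular to $\lambda_j$. The reflections $\lambda_j^n\,r$, for
$n\in\ZZ$, give the required family.
\end{proof}

Measure lengths on a horosphere about the cusp of $T_j$. Let
$o_j=\ell(\lambda_j)/2$ be the spacing of these mirrors, and let $p_j>0$
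be the length of the component of $\mu_j$ parallel to them. The vector
$\mu_j$ differs from its mirror image by $c_j\lambda_j$, so its
perpendicular component has length $c_jo_j$. Therefore
\begin{equation}\label{eq:length}
\ell(\mu_j)^2=p_j^2+c_j^2o_j^2, \qquad \area(T_j)=2o_jp_j.
\end{equation}

\begin{theorem}\label{thm:cusps}
The cusps of $T_1,\dots,T_t$ have disjoint embedded open horoball
neighborhoods for which
\begin{equation}\label{eq:size}
\min\bigl\{\,o_j^2,\ \tfrac12(o_j^2+p_j^2)\,\bigr\}=1.
\end{equation}
On their boundaries, $\ell(\mu_j)\geq\sqrt{c_j^2+1}$ whenever $c_j\geq1$.
\end{theorem}

\begin{proof}
Resizing a horoball multiplies $o_j$ and $p_j$ by a common factor. So
\eqref{eq:size} selects a $\Gamma$--invariant family of horoballs, one at
each parabolic point over these cusps. Let $H$ and $H'$ be two of them.
Write $o,p,\mu$ for the data of $H$ and $o'$ for the mirror spacing of
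$H'$, choosing the names so that $o'\leq o$. Arrange that $H$ is the
region above height $1$, and that $H'$ is a ball of Euclidean diameter
$d$ resting on $0$. We must show $d\leq 1$.

Inversion in the unit sphere about $0$ takes $H'$ to the region above
height $1/d$. It takes the family of mirrors at $H'$ to parallel vertical
planes at Euclidean intervals $o'/d$. One of these planes lies at a
distance $a$ from $0$ with $0<a\leq o'/d$. Before the inversion, this
mirror was a hemisphere $W$ of diameter $\delta=1/a$. Hence
\[ d\leq o'\delta\leq o\,\delta. \]

Now $W$ misses the vertical mirrors at $H$, so it lies in a slab of width
$o$ between two of them. Thus $\delta\leq o$. Translate $W$ by $\mu$, and
return it to the same slab by reflections in these vertical mirrors. The
result is a mirror of diameter $\delta$ whose center has moved by $p>0$
along the slab, and by at most $o-\delta$ across it. It is different from
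$W$, hence disjoint from $W$. So $\delta^2\leq p^2+(o-\delta)^2$, that
is, $2o\delta\leq o^2+p^2$. Altogether,
\[ d\leq o\,\delta\leq\min\bigl\{\,o^2,\ \tfrac12(o^2+p^2)\,\bigr\}=1. \]

Finally, for $c_j\geq1$, equations \eqref{eq:length} and \eqref{eq:size}
give
\[ \ell(\mu_j)^2=(o_j^2+p_j^2)+(c_j^2-1)\,o_j^2\geq c_j^2+1. \qedhere \]
\end{proof}

The closures of these neighborhoods may touch. This is harmless below,
since we may shrink them by an arbitrarily small amount.

\begin{remark}
We will not need maximal cusps, but Theorem \ref{thm:cusps} also gives
\cite[Theorem 3.4]{purcell}, which provides maximal cusps with
$o_j\geq1$ and $p_j\geq1/2$. Indeed, $\sigma$ reverses the orientation of
$T_j$, so any slope that it reverses extends to a basis satisfying
\eqref{eq:action}. Add small neighborhoods of the other cusps, and
enlarge each cusp in turn as far as possible. This preserves $o_j\geq 1$.
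A horoball at height $1$ now touches one of diameter $1$, whose
translates do not overlap. So the translation $\mu_j+\sigma(\mu_j)$ has
length $2p_j\geq1$.
\end{remark}

From now on, $M$ and $\sigma$ are again those of Proposition
\ref{prop:reflect}.

\begin{theorem}\label{thm:hyp}
Suppose a diagram of $K$ has a twist region selection whose augmentation
is hyperbolic. If every $c_j\geq6$, then $S^3-K$ is hyperbolic.
\end{theorem}

\begin{proof}
We use the $6$--Theorem of Agol and Lackenby \cite{agol, lackenby:word},
together with geometrization: filling some cusps of a finite volume
orientable hyperbolic $3$--manifold, along slopes longer than $6$ on
disjoint horoball neighborhoods, gives a hyperbolic manifold. By Theorem
\ref{thm:cusps}, the slopes $\mu_j$ have length at least $\sqrt{37}$.
\end{proof}

\section{Volumes}

Let $v_8=3.66386\ldots$ be the volume of a regular ideal octahedron.
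Miyamoto \cite{miyamoto} proved that a complete, finite volume hyperbolic
$3$--manifold $N$ with totally geodesic boundary, possibly with cusps,
satisfies $\vol(N)\geq-\frac12\,v_8\,\chi(\partial N)$.

\begin{lemma}\label{lemma:vol}
If the augmentation $L$ is hyperbolic, then
$\vol(S^3-L)\geq 2\,v_8\,(t-1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:mirrors}, $\tau$ lifts to a reflection, so it is an
orientation reversing isometric involution. Its fixed set consists of a
nonempty embedded totally geodesic surface $F$ and at most finitely many
isolated points.

The fixed set of a smooth involution of a compact manifold has Euler
characteristic equal to the Lefschetz number, by the Hopf trace formula
for an invariant triangulation. Apply this to $\sigma$, and to $\tau$
with invariant cusp neighborhoods removed. The two maps are homotopic, so
\[ \chi(F)\leq\chi(\Fix\tau)=\chi(P)=2-2t. \]
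Cutting $S^3-L$ along $F$ gives a manifold $N$ whose geodesic boundary
covers $F$ twice. Miyamoto's theorem, applied to each component, gives
$\vol(N)\geq -v_8\,\chi(F)\geq 2\,v_8\,(t-1)$.
\end{proof}

\begin{theorem}\label{thm:vol}
Suppose a diagram $D$ of $K$ has a twist region selection whose
augmentation is hyperbolic. If every $c_j\geq7$, then
\[ \vol(S^3-K)\geq 0.70735\,(\Tw(D)-1). \]
\end{theorem}

\begin{proof}
We use \cite[Theorem 1.1]{fkp}: if some cusps of a finite volume
hyperbolic $3$--manifold are filled along slopes of length at least
$\ell>2\pi$ on disjoint horoball neighborhoods, then the result is
hyperbolic, with volume at least $(1-4\pi^2/\ell^2)^{3/2}$ times the
original volume. By Theorem \ref{thm:cusps} we may take $\ell^2=50$.
Lemma \ref{lemma:vol} then gives
\[ \vol(S^3-K)\geq\Bigl(1-\frac{4\pi^2}{50}\Bigr)^{3/2}\,2\,v_8\,(t-1)
\geq 0.70735\,(t-1). \qedhere \]
\end{proof}

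\section{Geodesics}

A slope $s$ on a cusp torus $T$ has \emph{normalized length}
$\hat L(s)=\ell(s)/\sqrt{\area(T)}$. Hodgson and Kerckhoff showed the
following. If cusps of a finite volume orientable hyperbolic
$3$--manifold are filled along slopes $s_j$ with
\[ \sum_j \frac{1}{\hat L(s_j)^2}<\frac{1}{(7.5832)^2}, \]
then the result is hyperbolic, and the cores of the added solid tori are
isotopic to geodesics. Unfilled cusps remain complete and do not enter
the sum. See \cite[Theorem 1.2]{hk} and the discussion following it, and
also \cite[Section 5]{fps}.

\begin{theorem}\label{thm:geodesics}
Suppose a diagram of $K$ has a twist region selection whose augmentation
is hyperbolic. If $\sum_j 1/c_j<1/(7.5832)^2$, then $S^3-K$ is
hyperbolic, and every crossing circle is isotopic in it to a geodesic.
\end{theorem}

\begin{proof}
By \eqref{eq:length},
\[ \hat L(\mu_j)^2=\frac{p_j^2+c_j^2o_j^2}{2o_jp_j}\geq c_j. \]
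So the theorem of Hodgson and Kerckhoff applies to the slopes $\mu_j$.
The added solid tori are the $V_j$, and their cores are the crossing
circles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams:aug}
C.~Adams, \emph{Augmented alternating link complements are hyperbolic},
Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture
Note Ser., vol. 112, Cambridge Univ. Press, 1986, pp.~115--130.

\bibitem{adams:II}
C.~Adams, H.~Bennett, C.~Davis, M.~Jennings, J.~Kloke, N.~Perry, and
E.~Schoenfeld, \emph{Totally geodesic Seifert surfaces in hyperbolic knot
and link complements. II}, J. Differential Geom. \textbf{79} (2008),
1--23.

\bibitem{agol}
I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol.
\textbf{4} (2000), 431--449.

\bibitem{fkp}
D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Dehn filling, volume,
and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008),
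429--464.

\bibitem{futer-purcell}
D.~Futer and J.~S. Purcell, \emph{Links with no exceptional surgeries},
Comment. Math. Helv. \textbf{82} (2007), 629--664.

\bibitem{fps}
D.~Futer, J.~S. Purcell, and S.~Schleimer, \emph{Effective bilipschitz
bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022),
1077--1188.

\bibitem{hk}
C.~D. Hodgson and S.~P. Kerckhoff, \emph{The shape of hyperbolic Dehn
surgery space}, Geom. Topol. \textbf{12} (2008), 1033--1090.

\bibitem{lackenby:word}
M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math.
\textbf{140} (2000), 243--282.

\bibitem{lackenby:volume}
M.~Lackenby, \emph{The volume of hyperbolic alternating link
complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London
Math. Soc. (3) \textbf{88} (2004), 204--224.

\bibitem{miyamoto}
Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic
boundary}, Topology \textbf{33} (1994), 613--629.

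\bibitem{purcell:slopes}
J.~S. Purcell, \emph{Slope lengths and generalized augmented links},
Comm. Anal. Geom. \textbf{16} (2008), 883--905.

\bibitem{purcell}
J.~S. Purcell, \emph{Hyperbolic geometry of multiply twisted knots},
Comm. Anal. Geom. \textbf{18} (2010), 101--120, arXiv:0709.2919.

\end{thebibliography}

\end{document}
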